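\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Alb}{{\rm Alb}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\divf}{{\rm div}}
\newcommand{\red}{{\rm red}}
\newcommand{\etl}{{\text{\rm \'et}}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\ov}{\overline}

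\begin{document}
\title{Torsion 0-cycles with modulus and the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
We give elementary proofs of Krishna's extensions of the torsion theorems of
Bloch and Roitman to the Chow group with modulus $\CH_0(X|D)$, including the
$p$-torsion when $D$ is reduced. We divide the class of a variable point of
$X \setminus D$ by $n$ and show that the monodromy of this division is the whole
$n$-torsion subgroup. The proofs work directly in every dimension and use neither
$K$-theory nor any earlier torsion theorem.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
The Chow group of 0-cycles on a smooth projective variety over an algebraically
closed field is usually too large to be described by an algebraic group or by
cohomology. Its torsion subgroup has both kinds of description. Away from the
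characteristic, Roitman \cite{Roitman} identified it with the torsion of the
Albanese variety, and Bloch \cite{Bloch} identified it with an \'etale cohomology
group. Milne \cite{Milne} extended Roitman's theorem to the $p$-torsion.

Kerz and Saito \cite{KeS} attached a finer group $\CH_0(X|D)$ to a variety $X$
with an effective Cartier divisor $D$. It is a higher-dimensional version of the
generalized Jacobian of a curve. Binda and Krishna \cite{BK} constructed its
universal regular quotient $A^d(X|D)$ and proved Roitman's theorem for it away
from the characteristic. Krishna \cite{Krishna} then obtained the analogue of
Bloch's theorem and, for reduced $D$, the analogue of Milne's. The purpose of this
paper is to derive these two results from the classical theory of curves.

\subsection{The main results}
Let $k$ be an algebraically closed field and $p$ its exponential characteristic.
Let $X$ be a smooth projective $k$-scheme of pure dimension $d \ge 1$, let $D$ be
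an effective Cartier divisor on it, and put $U = X \setminus D$. The following are
\cite[Theorems~1.1 and~1.2]{Krishna}.

\begin{thm}[Bloch's torsion theorem]\label{thm:Bloch}
For every prime $l \neq p$, one has a canonical isomorphism
\[
\lambda_{X|D} \colon \CH_0(X|D)\{l\} \xrightarrow{\simeq}
H^{2d-1}_{\etl}(X|D, {\Q_l}/{\Z_l}(d)).
\]
\end{thm}

\begin{thm}[Roitman's torsion theorem]\label{thm:Roitman}
If $D$ is reduced, then $A^d(X|D)$ is semi-abelian, and
$\rho_{X|D} \colon \CH_0(X|D)_{\deg 0} \to A^d(X|D)$ restricts to an isomorphism
between the full torsion subgroups.
\end{thm}

We deduce both theorems from one statement about the \'etale fundamental group.

\begin{thm}\label{thm:Key}
Assume that $X$ is connected. Let $n \ge 1$ be an integer, and assume that $n$ is
prime to $p$ or that $D$ is reduced. Then there is a canonical surjection
\[
\omega_n \colon \pi_1(U) \surj {}_n\CH_0(X|D).
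\]
\end{thm}

The proofs in \cite{Krishna} pass to the singular variety $X \amalg_D X$ through the
decomposition theorem of \cite{BK}. They reduce to surfaces by Lefschetz theorems,
and then use the $K$-theory of singular surfaces together with earlier torsion
theorems. The results on singular surfaces and on $K_2$-cohomology obtained there
along the way are neither needed nor reproved here.

A shorter route to Theorem~\ref{thm:Bloch} goes through the Suslin homology
$H^S_0(U)$. In positive characteristic, this group agrees with $\CH_0(X|D)$ up to
$p$-primary torsion \cite{BCKS}. Its prime-to-$p$ torsion was computed by Spie{\ss} and
Szamuely \cite{SS}, who obtain a surjection like $\omega_n$ from the theorem of
Suslin and Voevodsky \cite{SV} comparing singular and \'etale cohomology. Geisser
and Schmidt \cite{GS} give an explicit map from $H^S_1(U,\Z/n)$ to the abelian tame
fundamental group modulo $n$, but their proof of its injectivity for $n$ prime to
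$p$ also uses that theorem. Our contribution is a direct construction of $\omega_n$
and a direct proof of its surjectivity. These apply to the group with modulus itself and
to the $p$-torsion. For $D = \emptyset$, they reprove the theorems of Bloch, Roitman
and Milne on 0-cycles.

\subsection{Applications}
We recover two known consequences. The first is due to Krishna \cite{Krishna}.

\begin{cor}\label{cor:nil}
For $n$ prime to $p$, the natural map ${}_n\CH_0(X|D) \to {}_n\CH_0(X|D_\red)$ is
bijective.
\end{cor}

The second was deduced from Theorem~\ref{thm:Roitman} by Binda and Krishna
\cite[Theorem~1.1]{BK2}. Here it has a direct proof and precedes that theorem.

\begin{cor}\label{cor:Suslin}
If $p > 1$ and $D$ is reduced, then $\CH_0(X|D) \to H^S_0(U)$ is bijective.
\end{cor}

\subsection{Outline of proofs}
We treat multiplication by $n$ on $\CH_0(X|D)_{\deg 0}$ as if it were a covering map
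and pull it back to $U$. There are three steps, all in \S~\ref{sec:Mon}.
\begin{enumerate}
\item A family of 0-cycles is constant if its $n$-th multiple is, because generalized
Jacobians are $n$-divisible.
\item Over a finite cover of $U$, the family $x \mapsto [x] - [x_0]$ is $n$ times a
family $\delta$. By (1), the Galois conjugates of $\delta$ differ from $\delta$ by
constants. These constants define $\omega_n$.
\item Modulo the image of $\omega_n$, the family $\delta$ is a function on $U$. By (1)
again, this function respects rational equivalence. So division by $n$ is well defined
modulo the image of $\omega_n$, which means that $\omega_n$ is surjective.
\end{enumerate}
Theorem~\ref{thm:Bloch} follows in \S~\ref{sec:Bloch} from Kummer theory and
Poincar\'e duality. Its proof uses nothing from \S~\ref{sec:Roitman}, where we treat
the $p$-torsion.

Several ingredients are borrowed. For $n$ prime to $p$, step (1) is the discreteness
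theorem of \cite[\S~2.4]{BCKS}, which follows \cite[Proposition~4.1]{LW}; we include its
short proof. Splitting families of cycles over normal covers is a device of \cite{SV}.
Our fibrations by curves are a form of Artin's \cite[Expos\'e~XI]{SGA4}. The concluding
comparison with the Albanese variety is the one in \cite[\S~5]{SS}.

\subsection{Notations}
All the statements can be checked on connected components, so we assume that $X$ is
connected. Points are closed unless called generic. A \emph{curve} is smooth,
projective and connected. We fix $x_0 \in U$ and put $A = \CH_0(X|D)_{\deg 0}$. This
group contains all the torsion of $\CH_0(X|D)$. We write ${}_nM$ and $M\{l\}$ for the
$n$-torsion and the $l$-primary torsion of an abelian group $M$, or of the group of
$k$-points of an algebraic group $M$. As in \cite{Krishna}, the relative cohomology
$H^*_{\etl}(X|D,-)$ is the compactly supported \'etale cohomology $H^*_c(U,-)$.

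Let $\ov K$ be an algebraic closure of $K = k(X)$ and let $\Gamma = \Aut(\ov K/K)$.
A \emph{cover} $\pi \colon V \to U$ is the normalization of $U$ in a finite normal,
possibly inseparable, extension of $K$ inside $\ov K$. The group $\Gamma$ acts on $V$,
transitively on each fiber of $\pi$. The stabilizers of the points of $V$ are their
inertia groups. Hence a homomorphism defined on $\Aut(V/U)$ induces one on $\pi_1(U)$
if it kills these stabilizers.

\section{Review of 0-cycles, Jacobians and Albanese varieties}\label{sec:Review}
In this section, we fix the definitions and collect the classical facts that we use.

\subsection{Moduli and 0-cycles}\label{sec:moduli}
Let $C$ be a curve, $\fm$ an effective divisor on $C$, and $\phi$ a map from the points
of $C \setminus |\fm|$ to an abelian group $M$. We extend $\phi$ linearly to divisors.
One calls $\fm$ a \emph{modulus} for $\phi$ if $\phi(\divf(f)) = 0$ for all
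$f \in k(C)^\times$ with $f \equiv 1 \bmod \fm$. In that case $\phi$ induces a
homomorphism $J_\fm(k) \to M$, where $J_\fm$ is the generalized Jacobian. We use the
following results of Rosenlicht (see \cite[Chapters~III and~V]{Serre}).
\begin{enumerate}
\item[(J1)] $J_\fm$ is an extension of the semi-abelian variety $J_{\fm_\red}$ by a
connected unipotent group. In particular, $J_\fm(k)$ is $n$-divisible if $n$ is prime
to $p$ or $\fm$ is reduced.
\item[(J2)] Let $\Sigma \subset C$ be finite. A morphism from $C \setminus \Sigma$ to a
commutative algebraic group $H$ has a modulus supported on $\Sigma$. For any modulus
$\fm$, the induced map $J_\fm \to H$ is a morphism of algebraic groups. By (J1), the
reduced divisor $\Sigma$ is therefore a modulus if $H$ is semi-abelian.
\end{enumerate}

The group $\CH_0(X|D)$ is generated by classes $[x]$ for $x \in U$. Its defining
relations say that, for every morphism $g \colon C \to X$ from a curve with
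$g(C) \not\subset D$, the divisor $g^*D$ is a modulus for the map
\[
[g] \colon t \mapsto [g(t)].
\]
A homomorphism $\psi$ from $A$ to a smooth commutative algebraic group is
\emph{regular} if $x \mapsto \psi([x]-[x_0])$ is a morphism on $U$. The map
$\rho_{X|D} \colon A \to A^d(X|D)$ is the universal regular homomorphism \cite{BK}.

\subsection{The Albanese variety of $U$}\label{sec:alb}
Let $\alpha \colon U \to G$ be the universal morphism to a semi-abelian variety with
$\alpha(x_0) = 0$. By (J2), the rule $[x] \mapsto \alpha(x)$ defines a homomorphism
$\rho \colon \CH_0(X|D) \to G(k)$. Let $\Lambda$ be the group of divisors on $X$
supported on $D$. By \cite{Serre-Alb}, $G$ is an extension of $\Alb(X)$ by a torus whose
dimension is the rank $r$ of ${\rm Ker}(\Lambda \to \NS(X))$.

For $n \ge 1$, choose a cover $V$ and a morphism $\beta \colon V \to G$ with
$n\beta = \alpha \circ \pi$. The formula
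\begin{equation}\label{eqn:kappa}
\kappa_n(\gamma) = \beta(\gamma v) - \beta(v) \qquad (\gamma \in \Gamma,\ v \in V)
\end{equation}
does not depend on the choices and defines $\kappa_n \colon \pi_1(U) \to {}_nG$. This is
the monodromy of the pull-back to $U$ of the \'etale part of the isogeny $n$.

For a prime $l$, let $\Pi_l$ be the maximal abelian pro-$l$ quotient of $\pi_1(U)$ if
$l \neq p$, and of $\pi_1(X)$ if $l = p$. The next statement, which does not involve
cycles, is well known (see \cite[\S~4]{SS}).

\begin{prop}\label{prop:Kummer}
The maps $\kappa_{l^m}$ induce a surjection with finite kernel from $\Pi_l$ to the Tate
module $T_lG$. Hence they induce an isomorphism
$\Pi_l \otimes \Q_l/\Z_l \xrightarrow{\simeq} G\{l\}$.
\end{prop}
\begin{proof}
Let $l \neq p$ and $n = l^m$. If $B$ is the image of $\kappa_n$, then $\alpha$ lifts to
the connected \'etale covering $G/B \to G$ induced by $n$. The universal property of
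$\alpha$ gives this covering a section, so $B = {}_nG$. Next, Kummer theory gives an exact
sequence
\[
0 \to {}_n\Pic(X) \to H^1_{\etl}(U,\mu_n) \to {\rm Ker}(\Lambda/n \to \NS(X)/n).
\]
Since $\NS(X)$ is finitely generated, the middle group has order $O(n^{2a+r})$, where
$a = \dim \Alb(X)$. So $\Pi_l$ is a finitely generated $\Z_l$-module of rank at most
$2a + r$. As this is the rank of $T_lG$, the kernel is finite.

If $l = p$, then ${}_nG = {}_n\Alb(X)$ because $k^\times$ is uniquely $p$-divisible.
The assertion is then the $p$-part of \cite[Lemma~5]{KL}, which says that
$\pi_1^{\rm ab}(X)$ is an extension of the full Tate module of $\Alb(X)(k)$ by a finite
group.
\end{proof}

\subsection{Two lemmas on families of curves}

\begin{lem}\label{lem:fibration}
Let $x \in U$ and $x' \in X$. There are an open set $S \subset \P^{d-1}$, a closed
subscheme $\sC \subset S \times X$ and a point $b \in U$ with the following properties.
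\begin{enumerate}
\item $\sC \to S$ is smooth, and its fibers $C_s \subset X$ are curves through $b$.
\item $\sC \to X$ is an isomorphism over an open set $W$ which contains $x$, $x'$ and the
generic points of $D$. We let $\sigma \colon W \to S$ be the resulting map.
\item $\sD = \sC \times_X D$ is finite and flat over $S$, and $\sD_\red$ is \'etale over a
neighborhood of $\sigma(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Embed $X$ in a projective space and take $d$ general quadrics. They cut out on $X$ a
non-empty reduced finite set $B$ which misses $D$, $x$ and $x'$. The blow-up of $X$ along
$B$ lies in $\P^{d-1} \times X$. Its fibers over $\P^{d-1}$ are intersections of $X$ with
$d-1$ quadrics, so they are connected, and they contain $B$.

The fiber through $x$ is cut out by $d-1$ general quadrics through $x$. The quadrics
through $x$ define an immersion away from $x$ and have arbitrary differentials at $x$.
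By Bertini's theorem, this fiber is a smooth curve which meets $D_\red$ transversally at
smooth points. Likewise, the fiber through $x'$ is a smooth curve.

Let $S$ be the open set over which the blow-up is smooth, let $\sC$ be its inverse image,
and take $b \in B$. Let $W$ be the image of $\sC$ in $X$ with $B$ removed. It contains the
generic points of $D$ because $D \to \P^{d-1}$ is finite. Finally, the Cartier divisors
$\sD$ and $\sD_\red$ contain no fiber, so they are finite and flat over $S$.
\end{proof}

\begin{lem}\label{lem:split}
Let $R$ be a normal domain whose fraction field is algebraically closed.
\begin{enumerate}
\item Every finite surjective morphism to $\Spec(R)$ has a section.
\item On a smooth projective family of curves over $R$, an effective Cartier divisor
containing no fiber is a sum of sections.
\end{enumerate}
\end{lem}
\begin{proof}
A dominant component of a finite $R$-scheme, with its reduced structure, is finite and
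birational over $\Spec(R)$, hence isomorphic to it. This proves (1). A divisor $E$ as in
(2) is finite and flat over $R$. If it is not empty, it contains a section $P$. Then
$E - P$ is a divisor of the same kind and of smaller degree (see \cite[\S~1.3]{KM}), and we
conclude by induction.
\end{proof}

\section{Torsion cycles and the fundamental group}\label{sec:Mon}
In this section, we prove Theorem~\ref{thm:Key}. We fix $n \ge 1$ and assume that $n$ is
prime to $p$ or that $D$ is reduced.

\subsection{Rigidity}

\begin{defn}
Let $V$ be an integral variety. A \emph{family} on $V$ is a map $V(k) \to \CH_0(X|D)$
which, Zariski locally on $V$, has the form $v \mapsto \sum_i m_i[g_i(v)]$ for finitely
many integers $m_i$ and morphisms $g_i$ to $U$.
\end{defn}

Constant maps are families. So are sums, differences and pull-backs of families.

\begin{lem}\label{lem:rigid}
If $\phi$ is a family on $V$ and $n\phi$ is constant, then $\phi$ is constant.
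\end{lem}
\begin{proof}
As $V$ is irreducible, we may assume that $\phi = \sum m_i[g_i]$ on all of $V$. Any two
points of $V$ lie in the image of an open subset of a curve, so we may also assume that
$V$ is open in a curve $C$. Extend each $g_i$ to a morphism $C \to X$. Any divisor
$\fm \ge \sum g_i^*D$ with support $C \setminus V$ is a modulus for $\phi$. (If $n$ is not
prime to $p$, replace $\fm$ by $\fm_\red$. This is allowed by Proposition~\ref{prop:tame},
whose proof is independent of this section.) The induced homomorphism $J_\fm(k) \to A$ is
killed by $n$. It is zero because $J_\fm(k)$ is $n$-divisible.
\end{proof}

\subsection{Dividing a variable point by $n$}

\begin{prop}\label{prop:divide}
There are a cover $\pi \colon V \to U$ and a family $\delta$ on $V$ such that
\[
n\delta(v) = [\pi(v)] - [x_0] \quad \text{for all } v \in V.
\]
\end{prop}
\begin{proof}
We first work near a point $x \in U$. Apply Lemma~\ref{lem:fibration} with $x' = x$. Let
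$R$ be the integral closure of $\sO_{X,x}$ in $\ov K$, and pull $\sC$ and $\sD$ back along
$\Spec(R) \to W \to S$. Since $R$ is a filtered union of semilocal rings, line bundles on
finite $R$-schemes are trivial. The family $\sC_R$ has the tautological section $\Delta$
and the constant section $b$. Both miss $\sD_R$, so the canonical rational section $s$ of
$\sL = \sO(\Delta - b)$ generates $\sL$ along $\sD_R$.

The relative Jacobian of $\sC_R$ is an abelian scheme, and its $R$-points are the classes
of line bundles of degree zero on the fibers \cite[\S\S~8.1, 9.4]{BLR}. Multiplication by
$n$ on it is finite and surjective. By Lemma~\ref{lem:split}(1), we can write
$\sL = \sM^{\otimes n}$.

By the same lemma, the finite \'etale $R$-scheme $(\sD_\red)_R$ is a disjoint union of
copies of $\Spec(R)$, so its units are $n$-th powers. The units on $\sD_R$ are then
$n$-th powers too, because either $n$ is invertible or $\sD = \sD_\red$. Hence
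$\sM|_{\sD_R}$ has a generator $t$ with $t^n = s|_{\sD_R}$.

As $\sO(b)$ is ample, $\sM(Nb)$ has for $N \gg 0$ a section $\tilde t$ which restricts to
$t$ on $\sD_R$ and to a generator along $b$. Its zero divisor contains no fiber, so by
Lemma~\ref{lem:split}(2) it is a sum of sections $P_1, \dots, P_N$. These miss $\sD_R$.
Viewing $\tilde t$ as a rational section of $\sM$, we obtain a rational function
$h = s/\tilde t^{\,n}$ on $\sC_R$ with
\begin{equation}\label{eqn:h}
\divf(h) = \Delta - b - n\sum_{i=1}^N (P_i - b), \qquad h|_{\sD_R} = 1.
\end{equation}
These data involve finitely many elements of $R$. They are therefore defined, and satisfy
\eqref{eqn:h}, over $V_x = \pi^{-1}(U_x)$ for some cover $V$ and some open neighborhood
$U_x \subset U \cap W$ of $x$. Put $\delta_x(v) = \sum_i ([P_i(v)] - [b])$. Restricting
\eqref{eqn:h} to the fiber over $v \in V_x$ gives $n\delta_x(v) = [\pi(v)] - [b]$.

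Now choose finitely many $U_x$ whose union is $U$, and one cover $V$ which serves for all
of them. By Lemma~\ref{lem:rigid}, each difference $\delta_x - \delta_y$ is constant on
$V_x \cap V_y$. Change the $\delta_x$ by constants so that they all vanish at one point of
$\bigcap V_x$. They then glue to a family $\delta$ on $V$ such that
$n\delta(v) - [\pi(v)]$ is constant. Finally, subtract from $\delta$ its value at a point
over $x_0$.
\end{proof}

\subsection{The monodromy}
Let $\delta$ be as in Proposition~\ref{prop:divide}. For $\gamma \in \Gamma$, the family
$v \mapsto \delta(\gamma v) - \delta(v)$ is killed by $n$. By Lemma~\ref{lem:rigid}, it has a
constant value
\begin{equation}\label{eqn:omega}
\omega_n(\gamma) = \delta(\gamma v) - \delta(v) \in {}_nA.
\end{equation}
This formula shows that $\omega_n$ is a homomorphism and that it kills the stabilizer of
every point of $V$. So it induces a continuous homomorphism
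$\omega_n \colon \pi_1(U) \to {}_nA$.

By Lemma~\ref{lem:rigid}, two choices of $\delta$, even for different points $x_0$, differ by
a constant on a common cover. Hence $\omega_n$ is canonical, and $m\omega_{mn} = \omega_n$
whenever $\omega_{mn}$ is defined. Moreover, $\beta = \rho \circ \delta$ is a morphism
$V \to G$, being locally of the form $\sum m_i (\alpha \circ g_i)$, and it satisfies
$n\beta = \alpha \circ \pi$. Comparing \eqref{eqn:kappa} with \eqref{eqn:omega}, we get
\begin{equation}\label{eqn:compare}
\rho \circ \omega_n = \kappa_n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Key}]
Let $B \subset {}_nA$ be the image of $\omega_n$. Since $\Gamma$ is transitive on the fibers of
$\pi$, the class of $\delta(v)$ in $A/B$ depends only on $x = \pi(v)$. Call it
$\ov\delta(x)$, and extend $\ov\delta$ linearly to the 0-cycles on $U$. We claim that
$\ov\delta$ factors through $\CH_0(X|D)$.

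Let $g \colon C \to X$ be a morphism from a curve with $g(C) \not\subset D$, and let
$f \equiv 1 \bmod g^*D$ be a non-constant function, viewed as a map $C \to \P^1$. Put
$L = \P^1 \setminus \{1\}$, so that $g(f^{-1}(L)) \subset U$. The cycles $z_c = g_*f^*(c)$, for
$c \in L$, all have the same class in $\CH_0(X|D)$. Indeed, for $c \ne \infty$, the divisor of
$(f-c)/(1-c)$ is $f^*(c) - f^*(\infty)$, and this function is $\equiv 1 \bmod g^*D$. We must
show that $\ov\delta(z_0) = \ov\delta(z_\infty)$.

Apply Lemma~\ref{lem:split} to the integral closure $R$ of $\sO(L)$ in an algebraic closure of
$k(L)$. The pull-back of the graph of $f$ to $C \times \Spec(R)$ is a sum of sections
$Q_1, \dots, Q_e$, and each $g \circ Q_i \in U(R)$ lifts to some $v_i \in V(R)$. All of this is
defined over the normalization $\nu \colon T \to L$ of $L$ in a finite extension of $k(L)$.
We thus have morphisms $v_i \colon T \to V$ and equalities of cycles
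\[
z_{\nu(t)} = \sum_{i=1}^e \pi(v_i(t)) \quad \text{for all } t \in T.
\]
The family $\phi = \sum_i \delta \circ v_i$ on $T$ satisfies
$n\phi(t) = [z_{\nu(t)}] - e[x_0]$, which is constant. So $\phi$ is constant by
Lemma~\ref{lem:rigid}. The class of $\phi(t)$ in $A/B$ is $\ov\delta(z_{\nu(t)})$, and $\nu$ is
surjective. This proves the claim.

We now have a homomorphism $\ov\delta \colon A \to A/B$ such that $n\ov\delta(a)$ is the class of
$a$ for every $a \in A$. If $na = 0$, this class is $\ov\delta(na) = 0$. Hence $B = {}_nA$.
\end{proof}

\section{Bloch's torsion theorem with modulus}\label{sec:Bloch}
We now compare $\omega_n$ with the Albanese map.

\begin{prop}\label{prop:l-part}
For every prime $l \neq p$, the maps $\omega_{l^m}$ and $\rho$ induce isomorphisms
\begin{equation}\label{eqn:sandwich}
\Pi_l \otimes \Q_l/\Z_l \xrightarrow{\ \omega\ } A\{l\} \xrightarrow{\ \rho\ } G\{l\}.
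\end{equation}
\end{prop}
\begin{proof}
The group on the left is the direct limit of the groups $\Pi_l/l^m$ under multiplication by
$l$. Since $l\omega_{l^{m+1}} = \omega_{l^m}$, the maps $\omega_{l^m}$ define $\omega$. It is
surjective by Theorem~\ref{thm:Key}. The composite $\rho \circ \omega$ is bijective by
\eqref{eqn:compare} and Proposition~\ref{prop:Kummer}. So both maps are bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bloch}]
Poincar\'e duality on the smooth variety $U$ \cite[Expos\'e~XVIII]{SGA4} gives
\[
H^{2d-1}_c(U, \Z/l^m(d)) \simeq {\rm Hom}(H^1_{\etl}(U,\Z/l^m), \Z/l^m) = \Pi_l/l^m.
\]
The inclusion $\Z/l^m(d) \to \Z/l^{m+1}(d)$ is dual to the reduction
$\Z/l^{m+1} \to \Z/l^m$, so it induces multiplication by $l$ on the right. In the limit,
\[
H^{2d-1}_{\etl}(X|D, \Q_l/\Z_l(d)) \simeq \Pi_l \otimes \Q_l/\Z_l.
\]
We take $\lambda_{X|D}$ to be the inverse of $\omega$.
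\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nil}]
The variety $G$ depends only on $U$, and $\rho$ factors through $\CH_0(X|D_\red)$. Apply
Proposition~\ref{prop:l-part} to $D$ and to $D_\red$.
\end{proof}

\section{Roitman's torsion theorem with modulus}\label{sec:Roitman}
In this section, $D$ is reduced. Until \S~\ref{sec:final}, we assume that $p > 1$.
Two further facts are needed for the $p$-torsion. The first, used in Lemma~\ref{lem:rigid},
is that $[g]$ has a reduced modulus even when $g^*D$ is not reduced. The second is that
$\omega_{p^m}$ is unramified along $D$.

\subsection{Local symbols}
Let $Y$ be a curve and $\fm$ an effective divisor on it. By \cite[Chapter~III, \S~1]{Serre},
a map $\phi$ from $Y \setminus |\fm|$ to an abelian group $M$ has modulus $\fm$ if and only if
there are homomorphisms $(\phi,-)_P \colon k(Y)^\times \to M$, for $P \in Y$, such that
\begin{enumerate}
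\item[(a)] $(\phi,f)_P = v_P(f)\phi(P)$ if $P \notin |\fm|$;
\item[(b)] $(\phi,f)_P = 0$ if $P \in |\fm|$ and $v_P(f-1) \ge v_P(\fm)$;
\item[(c)] $\sum_P (\phi,f)_P = 0$.
\end{enumerate}
These \emph{local symbols} are unique. So they are additive in $\phi$ and do not change when
$\fm$ is enlarged. In computing them, we may therefore ignore finitely many values of $\phi$.

We call $\phi$ \emph{tame at} $P$ if $(\phi,f)_P = 0$ whenever $f(P) = 1$. This is automatic
for $P \notin |\fm|$. We call $\phi$ \emph{tame} if it is so at every point, in which case
$\fm_\red$ is a modulus. We need two remarks.
\begin{enumerate}
\item[(S1)] If $q$ is a power of $p$ which bounds the multiplicities of $\fm$, then $q\phi$ is
tame. Indeed, $(q\phi,f)_P = (\phi,f^q)_P$ and $f^q - 1 = (f-1)^q$.
\item[(S2)] Let $\tau \colon Y \to Y'$ be a finite map of curves and put
$(\tau_*\phi)(y') = \phi(\tau^*y')$. If $\tau^*\fm' \ge \fm$, then $\fm'$ is a modulus for
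$\tau_*\phi$, and
\[
(\tau_*\phi, f)_{P'} = \sum_{\tau(P) = P'} (\phi, f \circ \tau)_P.
\]
Indeed, the right side satisfies (a)--(c). In particular, $\tau_*\phi$ is tame at $P'$ if
$\phi$ is tame at all points over $P'$.
\end{enumerate}

The next lemma adapts the familiar use of the Steinberg relation to show that a continuous
symbol on $k((\tau))$ is tame.

\begin{lem}\label{lem:theta}
Let $\Sigma \subset Y$ be finite, and let
$\theta \colon (Y \setminus \Sigma) \times k^\times \to M$ be a homomorphism in the second
variable. For $a \in k(Y)^\times$, put $\theta_a(y) = \theta(y,a(y))$ wherever this is defined.
Assume that every $\theta_a$ has a modulus, and that one divisor $m\Sigma$ is a modulus for all
$\theta_c$ with $c \in k^\times$. Then every $\theta_a$ is tame.
\end{lem}
\begin{proof}
For $c \in k^\times$ and a power $q \ge m$ of $p$, we have $\theta_c = q\theta_{c^{1/q}}$. By
(S1), $\theta_c$ has the reduced modulus $\Sigma$.

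Fix $P \in Y$. Since the uniformizers at $P$ generate $k(Y)^\times$, it suffices to show that
$\theta_a$ is tame at $P$ when $v_P(a) = 1$. Let $\fm$ be a modulus for $\theta_a$. Enlarge
$\Sigma$ so that it contains the zeros and poles of $a$. Choose $w \in k(Y)^\times$ which is a
unit at $P$ and vanishes on $\Sigma \setminus \{P\}$. Put $\tau = aw^q$, where $q$ is a power of
$p$ so large that $q\theta_w$ is tame and $v_Q(\tau) > v_Q(\fm)$ at every zero $Q$ of $w$. The
zeros of $\tau$ are then $P$, which is simple, and the zeros of $w$. In particular, $\tau$
vanishes on $\Sigma$.

View $\tau$ as a map $Y \to \P^1$. For $c \in k^\times$, the function $(\tau - c)/(c\tau - c)$
equals $1$ on $\Sigma$ and has divisor $\tau^*(c) - \tau^*(1)$. Hence
\[
(\tau_*\theta_\tau)(c) = \theta_c(\tau^*(c)) = \theta_c(\tau^*(1)).
\]
The last expression is a homomorphism in $c$. Any homomorphism $k^\times \to M$ has modulus
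$(0) + (\infty)$, because $\prod_c c^{v_c(f)} = 1$ when $f(0) = f(\infty) = 1$. So
$\tau_*\theta_\tau$ is tame. For $f \in k(\P^1)$ with $f(0) = 1$, we get
\[
0 = \sum_{\tau(Q) = 0} (\theta_\tau, f \circ \tau)_Q
  = \sum_{\tau(Q) = 0} (\theta_a, f \circ \tau)_Q
  = (\theta_a, f \circ \tau)_P.
\]
The first equality is (S2). The second holds because $\theta_\tau - \theta_a = q\theta_w$ is
tame. The third holds because $v_Q(f \circ \tau - 1) > v_Q(\fm)$ at the zeros $Q \neq P$ of
$\tau$. As $\tau$ is a uniformizer at $P$, any function with value $1$ at $P$ agrees there with
some $f \circ \tau$ to arbitrarily high order. So $\theta_a$ is tame at $P$.
\end{proof}

\subsection{Reduction of the modulus}

\begin{prop}\label{prop:tame}
Let $g \colon T \to X$ be a morphism from a curve with $g(T) \not\subset D$. Then
$(g^*D)_\red$ is a modulus for $[g]$.
\end{prop}
\begin{proof}
We must show that $[g]$ is tame at each point $P \in g^{-1}(D)$. Apply
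Lemma~\ref{lem:fibration} with $x' = g(P)$ and any $x \in g(T) \cap U$. Pull $\sC$ and $\sD$ back
to $T' = g^{-1}(W)$ along $\sigma \circ g$. We get a smooth surface
$\sC_{T'} \subset T' \times X$, with fibers $C_t$, which contains the graph $\Delta$ of $g$. The
divisor $\sD_{T'}$ is finite, flat and generically \'etale over $T'$.

Let $E = \sum n_Z Z$ be a divisor on this surface with no component in $\sD_{T'}$. If $E$ misses
the fiber $\sD_t$, let $[E](t) \in \CH_0(X|D)$ be the class of $E|_{C_t}$. For each horizontal
component $Z$, let $\nu_Z$ and $g_Z$ be the maps from its smooth projective model to $T$ and to
$X$. The projection formula gives
\begin{equation}\label{eqn:trace}
[E] = \sum_{Z \text{ horizontal}} n_Z \, \nu_{Z*}[g_Z].
\end{equation}
By (S2), $[E]$ has a modulus, and it is tame at every $t \in T'$ such that $E$ misses $\sD_t$.

\emph{Step 1: moving $\Delta$ away from $\sD_P$.}
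Suppose that $\sD_t$ is reduced, and let $y \in \sD_t$ and $c \in k^\times$. Choose a function $u$
on $C_t$ with value $c$ at $y$ and value $1$ at the other points of $\sD_t$. The class
$\theta(y,c) \in A$ of $\divf(u)$ does not depend on $u$, by the definition of $\CH_0(X|D)$, and it
is a homomorphism in $c$. For any function $u$ on $C_t$ which is invertible along $\sD_t$, the class
of $\divf(u)$ is then $\sum_{y \in \sD_t} \theta(y,u(y))$.

Let $h$ be an equation of $\Delta$ in the semilocal ring of $\sC_{T'}$ at the finite set $\sD_P$.
Then $E = \Delta - \divf(h)$ misses $\sD_P$. Every component of $\sD_{T'}$ meets $\sD_P$, so none
occurs in $E$, and $h$ is generically invertible on each of them. Let $Y$ run through the smooth
projective models of these components, with projections $\nu_Y \colon Y \to T$. At almost all
points of $T$, we have
\[
[g] = [\Delta] = [E] + \sum_Y \nu_{Y*}\,\theta_{h|_Y}.
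\]
The term $[E]$ is tame at $P$. By (S2), it remains to check that $\theta$ satisfies the hypotheses
of Lemma~\ref{lem:theta} on each $Y$.

\emph{Step 2: the moduli of the maps $\theta_a$.}
Remove from $Y$ a finite set $\Sigma$ so that $Y \setminus \Sigma$ lies over the part of $T'$ where
$\sD_{T'}$ is \'etale. Let $\sC'$ and $\sD'$ be the pull-backs of $\sC$ and $\sD$ to
$Y \setminus \Sigma$. The tautological section of $\sD'$ is open and closed in $\sD'$. After
enlarging $\Sigma$, we can find a rational function $e$ on $\sC'$, regular along $\sD'$, which is
$1$ on this section and $0$ on the rest of $\sD'$. By the definition of $\theta$,
\[
\theta_a = [\divf(1 + (a-1)e)]
\]
at all points of $Y \setminus \Sigma$ where $a$ is invertible. So $\theta_a$ has a modulus, by
\eqref{eqn:trace} applied to $\sC'$.

If $a = c$ is constant, every component $Z$ of $\divf(1+(c-1)e)$ misses $\sD'$, so $g_Z^*D$ is
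supported over $\Sigma$. By \eqref{eqn:trace} and (S2), $m\Sigma$ is a modulus for $\theta_c$ as soon
as $m \ge \deg(g_Z^*D)$ for all these $Z$. To bound these degrees, take a normal projective
compactification of $\sC'$ with a morphism $j$ to $X$ extending the projection. Choose on it an
ample divisor $H$ such that $H - j^*D$ is ample. For $c \ne 1$, the function $1+(c-1)e$ has the same
polar divisor $(e)_\infty$ as $e$, and its zero divisor is linearly equivalent to it. Hence
\[
\deg(g_Z^*D) \le H \cdot \ov Z \le H \cdot (e)_\infty.
\]
This bound does not depend on $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Suslin}]
The map is surjective. Its kernel is generated by classes $g_*\divf(f)$ with $g$ as above and
$f \equiv 1 \bmod (g^*D)_\red$, as one sees by normalizing the correspondences which define
$H^S_0(U)$ (see \cite[\S~2.3]{BCKS}). These classes vanish by Proposition~\ref{prop:tame}.
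\end{proof}

\subsection{Ramification along $D$}

\begin{lem}\label{lem:unram}
If $n$ is a power of $p$, then $\omega_n$ factors through $\pi_1(X)$.
\end{lem}
\begin{proof}
By the purity of the branch locus \cite[Expos\'e~X, \S~3]{SGA1}, it suffices to show that
$\omega_n(\gamma) = 0$ when $\gamma \in \Gamma$ lies in an inertia group at a generic point of $D$.

We use the data $\sC$, $\sM$, $P_i$, $h$ attached to one point $x$ in the proof of
Proposition~\ref{prop:divide}. Let $C_\eta$ be the generic fiber of $\sC \to S$, and let
$\iota \colon C_\eta \to J$ be the map to its Jacobian with $\iota(b) = 0$. By
Lemma~\ref{lem:fibration}(2), the function field of $C_\eta$ is $K$, and the local rings of $X$ at
the generic points of $D$ are local rings of $C_\eta$. The bundle $\sM$ defines a point
$\xi \in J(\ov K)$, and $n\xi$ is the image under $\iota$ of the generic point of $C_\eta$. Factor
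the isogeny $n$ as $J \to J' \to J$, with the first map purely inseparable and the second \'etale.
The pull-back of $J' \to J$ along $\iota$ is \'etale over all of $C_\eta$, so $\gamma$ fixes the
image of $\xi$ in $J'(\ov K)$. Since $J(\ov K) \to J'(\ov K)$ is bijective, $\gamma$ fixes $\xi$.

It follows that $\sum_i (\gamma P_i - P_i)$ is the divisor of a function $u$ on $\sC_{\ov K}$. By
\eqref{eqn:h}, we can scale $u$ so that $u^n = h/\gamma h$. Then $u^n = 1$ on $\sD_{\ov K}$. This
scheme is reduced and $n$ is a power of $p$, so $u = 1$ on it. Enlarge $V$ so that $u$ is defined
over $k(V)$. Restricting $u$ to the fiber over a general point $v$ gives
$\delta_x(\gamma v) = \delta_x(v)$. As $\delta - \delta_x$ is constant, $\omega_n(\gamma) = 0$.
\end{proof}

\subsection{The main result}\label{sec:final}
We allow any characteristic again.

\begin{lem}\label{lem:universal}
The map $\rho \colon A \to G$ is the universal regular homomorphism. In other words,
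$A^d(X|D) = G$ and $\rho_{X|D} = \rho$.
\end{lem}
\begin{proof}
The map $\rho$ is regular by construction. Let $\psi \colon A \to H$ be any regular homomorphism,
and let $H_0$ be the largest semi-abelian subvariety of $H$. It exists because a sum of two
semi-abelian subvarieties is semi-abelian. Take $\sC \to S$ and $b$ as in
Lemma~\ref{lem:fibration}, and consider the morphism $\beta(x) = \psi([x] - [b])$ on $U$. For
general $s \in S$, the divisor $C_s \cap D$ is reduced, and it is a modulus for
$\beta|_{C_s \cap U}$. Since $b \in C_s$, it follows from (J1) and (J2) that
$\beta(C_s \cap U) \subset H_0$. These curves sweep out a dense subset of $U$, so
$\beta(U) \subset H_0$. The universal property of $\alpha$, applied to $\beta - \beta(x_0)$, now
shows that $\psi$ factors uniquely through $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Roitman}]
By Lemma~\ref{lem:universal}, $A^d(X|D) = G$ is semi-abelian, and we have to show that
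$\rho \colon A\{l\} \to G\{l\}$ is bijective for every prime $l$. For $l \neq p$, this is
Proposition~\ref{prop:l-part}. For $l = p$, Lemma~\ref{lem:unram} shows that the maps
$\omega_{p^m}$ factor through $\Pi_p$, so we again have the two maps in \eqref{eqn:sandwich}. The
first is surjective by Theorem~\ref{thm:Key}. Their composite is bijective by \eqref{eqn:compare}
and Proposition~\ref{prop:Kummer}. Hence the second is bijective.
\end{proof}

\end{document}
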